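\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,slashed,booktabs}
\usepackage[colorlinks=true]{hyperref}
\usepackage[capitalise]{cleveref}
\newcommand{\aA}{a_\mu^{\textrm{HLbL};A}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ub}{\bar u}

\title{\Large\bfseries Axial-vector continuum contribution to the hadronic
light-by-light piece of the muon $g-2$ from QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}
Axial-vector states above the lightest nonet have so far entered the hadronic
light-by-light piece of the muon anomalous magnetic moment only through models.
In this work we compute their large-mass behavior in QCD. We construct the
$1^{++}$ partial wave of the massless quark loop and perform all the photon
integrations analytically. At leading order in $\alpha_s$ and $m_\mu^2/s$, the
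states of squared mass $s$ contribute
$d\aA/ds=(\alpha/\pi)^3\,[24\zeta(3)-53/2]\,m_\mu^2/s^2$ in the
anomaly-consistent off-shell prescription, with no hadronic parameter. This
wave saturates the Melnikov--Vainshtein constraints and provides a fraction
$11/2-(8/\sqrt3)\,\mathrm{Cl}_2(\pi/3)=0.8122$ of the symmetric one, so that
the $81\%$ found in holographic models is a property of QCD. Assuming
quark-hadron duality, the states above the lightest nonet give
$(13.1^{+3.7}_{-3.1})\cdot10^{-11}$.
\end{abstract}

\section{Introduction}

\subsection{Status of the muon $g-2$: the light-by-light piece}

After the completion of the Fermilab experiment, the world average for the
anomalous magnetic moment of the muon is~\cite{FNAL}
\begin{equation}
 a_\mu^{\rm exp}=116\,592\,071.5(14.5)\cdot10^{-11}.
\end{equation}
The Standard Model prediction is limited by the hadronic vacuum polarization
and, next, by hadronic light-by-light (HLbL) scattering. For the latter,
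phenomenology gives $103.3(8.8)\cdot10^{-11}$ and lattice QCD
$122.5(9.0)\cdot10^{-11}$~\cite{WP25}. Most of the phenomenological error comes
from states above $1$~GeV and from their matching to short
distances~\cite{HSZ}. Axial-vector states are central to both problems.

\subsection{Axial-vector states beyond the lightest nonet}

Early evaluations of the axial contribution $\aA$ ranged from about
$2\cdot10^{-11}$~\cite{early} to $22(5)\cdot10^{-11}$, the value obtained by
Melnikov and Vainshtein (MV) together with their short-distance
constraints~\cite{MV}. Roig and Sanchez-Puertas~\cite{RS} pointed out that the
result depends on the off-shell prescription and on the asymptotics of the
transition form factors (TFFs). Using resonance chiral theory (R$\chi$T) for
the lightest nonet, they found $(0.8^{+3.5}_{-0.8})\cdot10^{-11}$.

Holographic models then showed that the MV constraint is met by an infinite
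tower of axial mesons~\cite{LR,CCDGI}, which gives $(29$--$41)\cdot10^{-11}$ in
Ref.~\cite{LR}. Masjuan, Roig and Sanchez-Puertas~\cite{MRS} used the anomaly
to select a prescription, and obtained $(16.0^{+5.1}_{-4.5})\cdot10^{-11}$ for
the lightest nonet. Later on, Hoferichter, Stoffer and Zillinger built a
dispersive basis suited to these states~\cite{CHHLS21,basis} and found
$12.2(2.3)\cdot10^{-11}$ from photon virtualities below
$(1.5~\textrm{GeV})^2$~\cite{HSZ}. A Dyson--Schwinger evaluation is available
too~\cite{DSE}.

The rest of the spectrum has been described by holographic
towers~\cite{LR,CCDGI,LMR}, Regge ans\"atze~\cite{MRS} or effective
poles~\cite{HSZ}; see Refs.~\cite{WP25,status} for the present status.
Perturbative QCD has been applied at large photon
virtualities~\cite{BHR,CHHLS20}, where it sums over all masses and spins. Here
we apply it instead at large \emph{mass} of the exchanged state, in the
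$1^{++}$ channel, and integrate over all virtualities. Our main result is
\begin{equation}\label{eq:main}
 \boxed{\;\frac{d\aA}{ds}=\Big(\frac{\alpha}{\pi}\Big)^3 N_c\tr\mathcal Q^4
 \left[36\,\zeta(3)-\frac{159}{4}\right]\frac{m_\mu^2}{s^2}\;}
\end{equation}
where $s$ is the squared mass, $\mathcal Q$ is the quark charge matrix, and
$N_c\tr\mathcal Q^4=2/3$ for three flavors. It holds for massless quarks, at
leading order in $\alpha_s$ and $m_\mu^2/s$, in the prescription of
Refs.~\cite{LR,MRS}. To our knowledge, it is the first determination of this
part of $\aA$ that does not use a model for the TFFs.

Our input is the discontinuity of the triangle graph, which is well known. It
has been used in anomaly sum rules and local-duality studies of the pion
TFF~\cite{HT,RR,KOT}; in particular, the splitting into pion, $a_1$ and
continuum that we adopt for the numerics is that of Ref.~\cite{KOT}. The new
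steps are to build from it a partial wave of the four-point function, and to
compute the contribution of that wave to $a_\mu$.

The paper is organized as follows. In \cref{sec:tff} we derive the TFFs of the
$1^{++}$ wave and their short-distance limits. In \cref{sec:amu} we obtain
\cref{eq:main}. Its application to hadrons, which needs further assumptions, is
given in \cref{sec:num}, and we conclude in \cref{sec:concl}. The kernels are
derived in \cref{app:kernel} and the integrals in \cref{app:int}.

\section{The axial form factors of the quark continuum}\label{sec:tff}

\subsection{Definitions and off-shell prescription}

For photons with outgoing momenta $q_i$ and polarizations $\varepsilon_i$, let
$F_i^{\mu\nu}=q_i^\mu\varepsilon_i^\nu-q_i^\nu\varepsilon_i^\mu$,
$\tilde F_i^{\mu\nu}=\frac12\epsilon^{\mu\nu\rho\sigma}F_{i\rho\sigma}$,
$j_i^\nu=q_{i\mu}F_i^{\mu\nu}$ and
$P_{12}=\epsilon^{\mu\nu\rho\sigma}\varepsilon_{1\mu}\varepsilon_{2\nu}q_{1\rho}q_{2\sigma}$.
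In the basis of Ref.~\cite{RS}, the $A\to\gamma^*\gamma^*$ vertex is
$iV_{12}^\tau$, with
\begin{equation}\label{eq:V}
 V_{12}^\tau=-B_2\,\tilde F_1^{\tau\alpha}j_{2\alpha}
 -\bar B_2\,\tilde F_2^{\tau\alpha}j_{1\alpha}
 +P_{12}\left[C_A\,(q_1-q_2)^\tau+C_S\,q_{12}^\tau\right].
\end{equation}
Here $q_{12}=q_1+q_2$, the TFFs depend on $(q_1^2,q_2^2)$, and a bar exchanges
the arguments. The exchange of a state of mass $m_A$ is fixed only up to
nonpole terms. As in Refs.~\cite{LR,MRS}, we define it by $C_S=0$ and
\begin{equation}\label{eq:proca}
 \mathcal A=\frac{V_{12}\cdot V_{34}
 -(q_{12}\cdot V_{12})(q_{12}\cdot V_{34})/m_A^2}{m_A^2-q_{12}^2},
\end{equation}
plus the two crossed channels. In this normalization a pseudoscalar pole is
$P_{12}P_{34}/(m_P^2-q_{12}^2)$ times its two TFFs.

We write $x_i=-q_i^2$ and introduce
\begin{equation}
 \varphi=x_2B_2+x_1\bar B_2+(x_1-x_2)C_A,\qquad
 b_3=B_2(0,q_3^2),\qquad c_3=C_A(q_3^2,0).
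\end{equation}
Then $q_{12}\cdot V_{12}=-\varphi P_{12}$. To first order in the soft momentum
$q_4$, one has $V_{34}=-b_3(\tilde F_4j_3)_\perp+(b_3+c_3)P_{34}\,q_3$, where
$\perp$ denotes the part orthogonal to $q_3$. Therefore
\begin{equation}\label{eq:soft}
 \mathcal A=\frac{\varphi\,(b_3+c_3)}{m_A^2}\,P_{12}P_{34}
 -\frac{b_3}{m_A^2+x_3}\,V_{12}\cdot(\tilde F_4j_3)_\perp .
\end{equation}
We call these terms longitudinal and transverse. The first corresponds to the
scalar function $\hat\Pi_1=-\varphi(b_3+c_3)/m_A^2$, the same as in the
dispersive basis of Refs.~\cite{CHHLS21,basis}. If the purely transverse
propagator characteristic of R$\chi$T is used instead~\cite{RS,MRS}, the first
term is absent and the second is multiplied by $-x_3/m_A^2$.

\subsection{The $1^{++}$ wave of the quark loop}

At leading order, the intermediate states in
$\gamma^*\gamma^*\to\gamma^*\gamma^*$ are color-singlet $q\bar q$ pairs. Since
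$P=(-1)^{L+1}$ and $C=(-1)^{L+S}$, the only $1^{++}$ wave is ${}^3P_1$. There
is thus \emph{exactly one} $1^{++}$ state for each flavor, squared mass $s$ and
polarization. The $1^{++}$ discontinuities of the two-, three- and four-point
functions all factorize through this state, so the first two determine the
third.

We normalize the states so that the sum over them is $\int ds$, and write
$\langle0|\bar q\gamma^\tau\gamma_5q|s\rangle=f_5\sqrt s\,\varepsilon^\tau$.
The one-loop two-point function gives $f_5^2=N_c/(12\pi^2)$.

For the $\langle VVA\rangle$ function we use Rosenberg's
result~\cite{Rosenberg}. For a massless quark of charge $e_q$ it reads, up to a
constant phase,
\begin{equation}
 W^\tau=-\frac{N_ce_q^2}{\pi^2}\int\frac{[d\alpha]}{\mathcal D}\,
 \tilde F_1^{\tau\nu}\left[\alpha_1(1-\alpha_1)\,j_{2\nu}
 +\alpha_1\alpha_2\,q_1^\mu F_{2\mu\nu}\right]+(1\leftrightarrow2),
\end{equation}
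with $[d\alpha]=d^3\alpha\,\delta(1-\alpha_1-\alpha_2-\alpha_3)$ and
$\mathcal D=\alpha_2\alpha_3q_1^2+\alpha_1\alpha_3q_2^2+\alpha_1\alpha_2q_{12}^2$.
The Schouten identity
$\tilde F_1^{\tau\nu}F_{2\mu\nu}+\tilde F_2^{\tau\nu}F_{1\mu\nu}=-\delta^\tau_\mu P_{12}$,
contracted with $q_{12}^\mu$, brings it to the form of \cref{eq:V}:
\begin{equation}\label{eq:W}
 W^\tau=\frac{N_ce_q^2}{\pi^2}\int\frac{[d\alpha]}{\mathcal D}
 \left[-\alpha_1\alpha_3\,\tilde F_1^{\tau\nu}j_{2\nu}
 -\alpha_2\alpha_3\,\tilde F_2^{\tau\nu}j_{1\nu}
 +\alpha_1\alpha_2\,P_{12}\,q_{12}^\tau\right].
\end{equation}
Its divergence is $N_ce_q^2P_{12}/(2\pi^2)$, the anomaly, which checks the
normalization.

By unitarity, the transverse part of the spectral density of $W^\tau$ at
$q_{12}^2=s$ is that of $f_5\sqrt s\,V_{12}^\tau$. It is obtained by replacing
$1/\mathcal D\to\delta(\mathcal D)$. We set $\alpha_1=u(1-z)$,
$\alpha_2=\ub(1-z)$, $\alpha_3=z$, with $\ub=1-u$, and define
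\begin{equation}
 D=\ub x_1+ux_2+u\ub s .
\end{equation}
The delta function fixes $z=u\ub s/D$ and leaves the measure $du/D$. Up to the
phase of the state, which cancels in \cref{eq:proca}, we find
\begin{gather}
 C_A=0,\qquad B_2=\frac{e_q^2}{\pi}\sqrt{3N_cs}\;\beta(x_1,x_2),\label{eq:tff}\\
 \beta(x_1,x_2)=2\int_0^1du\,\frac{u^2\ub\,(\ub x_1+ux_2)}{D^3}
 =2x_1\int_0^1du\,\frac{u\ub^2}{D^3}.\label{eq:beta}
\end{gather}
The two forms in \cref{eq:beta} differ by the integral of
$\partial_u(u\ub/D)^2$, which vanishes for $x_{1,2}>0$. They imply,
respectively,
\begin{equation}\label{eq:lims}
 \beta(0,x)=\frac1{(x+s)^2},\qquad
 x_2\beta+x_1\bar\beta=2x_1x_2\int_0^1du\,\frac{u\ub}{D^3}.
\end{equation}
For $x_2\to0$, $\beta$ grows like $\ln x_2$, but it multiplies
$j_2=\mathcal O(q_2^2)$. Hence the soft-photon limit exists and has no
quark-mass singularity.

\subsection{Short-distance limits}

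Inserting these TFFs in \cref{eq:soft}, with $m_A^2=s$, and summing over
flavors and all $s>0$,
\begin{equation}\label{eq:Pi1}
 \hat\Pi_1=-\frac{4x_1x_2}{\pi^2}\int_0^\infty\!\frac{ds}{(s+x_3)^2}
 \int_0^1du\,\frac{u\ub}{D^3}
 =\frac{2x_1x_2}{\pi^2}\,\partial_1\partial_2\partial_3\Phi ,
\end{equation}
where $\partial_i=\partial/\partial x_i$ and
$\Phi=\int_0^\infty ds\,(s+x_3)^{-1}\int_0^1du/D$ is the massless scalar
triangle.

For $x_1=x_2=Q^2\to\infty$ at fixed $x_3$, $Q^4\beta$ increases to $1/6$, so
the limit can be taken under the $s$ integral. This gives
$\hat\Pi_1\to-2/(3\pi^2Q^2x_3)$, the longitudinal MV constraint~\cite{MV}. The
transverse term carries an additional factor $s/(s+x_3)$, which halves the $s$
integral. This is the transverse constraint, $w_T=w_L/2$~\cite{Vainshtein}. The
purely transverse propagator would give $w_L=0$ and the opposite sign for
$w_T$, which supports the choice in \cref{eq:proca}.

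For the symmetric limit we use the standard differential equation
\begin{equation}
 \lambda\,\partial_1\Phi=(x_2+x_3-x_1)\Phi+\ln\frac{x_1^2}{x_2x_3}
 +\frac{x_3-x_2}{x_1}\ln\frac{x_2}{x_3},
\end{equation}
with $\lambda$ the K\"all\'en function of the $x_i$. At $x_i=1$, where
$\Phi=(4/\sqrt3)\,\mathrm{Cl}_2(\pi/3)$, this equation and its derivatives give
$\partial_1\Phi=-\Phi/3$, $\partial_1\partial_2\Phi=1/3$ and
$\partial_1\partial_2\partial_3\Phi=(4\Phi-11)/9$. Thus, for $x_i=Q^2$,
\begin{equation}\label{eq:81}
 \hat\Pi_1=-\frac{4}{9\pi^2Q^4}
 \left[\frac{11}{2}-\frac{8}{\sqrt3}\,\mathrm{Cl}_2\Big(\frac\pi3\Big)\right]
 =-\frac{4}{9\pi^2Q^4}\times0.8122 .
\end{equation}
The prefactor is the full quark loop~\cite{MV,BHR,CHHLS20}. The bracket
reproduces the $81.22\%$ found for holographic axial towers~\cite{status}. The
agreement is natural, since those models share with free quarks the conformal
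two- and three-point functions~\cite{Schreier}. The missing $18.78\%$ is
therefore not a defect of their axial sector. With the definition in
\cref{eq:proca}, it must come from other channels in QCD as well, as is assumed
when it is assigned to tensor mesons in Ref.~\cite{tensor}.

\section{Continuum contribution to $a_\mu^{\textrm{HLbL}}$}\label{sec:amu}

\subsection{Master formula for heavy states}

When all hadronic scales are large compared to $m_\mu$, the muon line can be
expanded and the kernels become rational. Let $k_i$ be the Euclidean photon
momenta, with $k_i^2=x_i$ and $k_1+k_2+k_3=0$. For arbitrary TFFs, we show in
\cref{app:kernel} that the leading term is
\begin{equation}\label{eq:master}
 \aA=\Big(\frac\alpha\pi\Big)^3\frac{\pi^2m_\mu^2}{12}
 \int\frac{d^4k_2}{\pi^2}\frac{d^4k_3}{\pi^2}\frac{1}{(x_1x_2x_3)^2}
 \left[\frac{\varphi\,(b_3+c_3)}{m_A^2}K_L
 +\frac{b_3\,(2B_2K_T+C_AK_C)}{m_A^2+x_3}\right].
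\end{equation}
With $\eta_i=2k_i\cdot k_3$, the kernels that we need are
\begin{align}
 K_L&=x_1x_2\,(\kappa_1^L+\kappa_2^L),&
 \kappa_i^L&=12x_3-\frac{2x_3\eta_i+3\eta_i^2}{x_i}+\frac{\eta_i^3}{2x_i^2},
 \label{eq:KL}\\
 K_T&=x_1x_2^2\Big[\kappa_1^T+\kappa_2^T+\frac{6x_3(x_1+x_3)}{x_2}\Big],&
 \kappa_i^T&=5x_3+\frac{8x_3\eta_i+\eta_i^2}{x_i}-\frac{\eta_i^3}{2x_i^2},
 \label{eq:KT}
\end{align}
while $K_C$ is given in \cref{eq:Ks}.

Both kernels vanish at least like $|k_i|$ when one photon is soft, and $\beta$
is at most logarithmic there. When all three are soft, the integrand scales as
$d^8k/k^4$. The integral is then absolutely convergent in the infrared, and
momenta of order $m_\mu$ give only power corrections. This justifies the
expansion for the TFFs in \cref{eq:tff}.

\subsection{Analytic result}

Using \cref{eq:tff,eq:lims} in \cref{eq:master} and writing $x=x_3$, we get
\begin{equation}\label{eq:dads}
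 \frac{d\aA}{ds}=\Big(\frac\alpha\pi\Big)^3N_c\tr\mathcal Q^4\,\frac{m_\mu^2}{4}
 \int_0^\infty\frac{dx}{x(x+s)^2}\left[\mathcal L+\frac{s}{x+s}\,\mathcal T\right],
\end{equation}
where the inner loops, computed in \cref{app:int}, are
\begin{align}
 \mathcal L&\equiv\int\frac{d^4k_2}{\pi^2}\frac{(x_2\beta+x_1\bar\beta)K_L}{x_1^2x_2^2}
 =\frac{6x}{x+s}+24x\int_0^1dr\,\frac{r\,w(r)}{x+rs},\label{eq:L}\\
 \mathcal T&\equiv\int\frac{d^4k_2}{\pi^2}\frac{2\beta K_T}{x_1^2x_2^2}
 =\frac{18x}{x+s},\label{eq:T}
\end{align}
with $w(r)=-[2r+(2-r)\ln(1-r)]/r^3$. The $x$ integrals are elementary. In units
of $(\alpha/\pi)^3N_c\tr\mathcal Q^4\,m_\mu^2/s^2$, the two terms in
\cref{eq:dads} give
\begin{equation}\label{eq:cLT}
 c_L=\frac34+6J=36\,\zeta(3)-\frac{165}{4}=2.0240,\qquad c_T=\frac32,
\end{equation}
where we used
\begin{equation}\label{eq:J}
 J=\int_0^1dr\,r\,w(r)\,\frac{r-1-\ln r}{(1-r)^2}=6\,\zeta(3)-7 .
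\end{equation}
Their sum, $3.5240$, is the bracket in \cref{eq:main}. The longitudinal share
is $57.4\%$, to be compared with the $57$--$58\%$ found numerically for
complete holographic towers~\cite{LR}.

The dependence on the prescription stressed in Ref.~\cite{RS} can also be given
exactly. For the purely transverse propagator, the bracket in \cref{eq:dads}
becomes $-x\mathcal T/(x+s)$, and
\begin{equation}\label{eq:rchit}
 c_L+c_T\;\longrightarrow\;-\frac34 .
\end{equation}
The same states then give a small and negative result, as observed for the
symmetric TFF of the lightest nonet in Refs.~\cite{RS,MRS}. The difference,
$36\zeta(3)-39$, comes from the nonpole terms that restore the MV constraints.

\section{Numerical evaluation of $\aA$}\label{sec:num}

Integrating \cref{eq:main} above a threshold $s_0$ yields
\begin{equation}\label{eq:tail}
 \aA(s>s_0)=32.87\cdot10^{-11}\;\frac{\textrm{GeV}^2}{s_0},
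\end{equation}
of which one quarter is isovector. To identify this with the sum over hadronic
states we \emph{assume} quark-hadron duality~\cite{PQW} in the $1^{++}$ wave,
including at the soft-photon vertex. The errors below are estimates, not
bounds.

To separate the lightest nonet, we take a common $s_0$ for all flavors, fixed
by the lowest finite-energy sum rule for the axial current,
$s_0=8\pi^2(F_\pi^2+F_A^2)$. We use $F_\pi=92.2$~MeV and let $F_A$ range from
$130$ to $175$~MeV, which covers the interval in Ref.~\cite{RS} and the
sum-rule value $168(7)$~MeV~\cite{Yang}. This gives
$s_0\in[2.0,3.1]$~GeV$^2$. As central value we take $2.5$~GeV$^2$, as in
Ref.~\cite{KOT}. The results are collected in \cref{tab}.

\begin{table}[h]\centering
\begin{tabular}{ccccc}\toprule
 $s_0$ (GeV$^2$)&Longitudinal&Transverse&Total&With \cref{eq:rchit}\\\midrule
 2.0&9.44&7.00&16.44&$-3.50$\\
 2.5&7.55&5.60&13.15&$-2.80$\\
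 3.1&6.09&4.51&10.60&$-2.26$\\\bottomrule
\end{tabular}
\caption{Contribution of the $1^{++}$ states above $s_0$, in units of $10^{-11}$.}
\label{tab}
\end{table}

The procedure can be tested on a resonance model with a known answer. In the
chiral hard-wall model of Ref.~\cite{LR}, the two lowest axial masses are
$1.376$ and $2.154$~GeV, and the excited states contribute
$9.2\cdot10^{-11}$ with the full muon-mass dependence~\cite{LR,LMR}. Placing
$s_0$ halfway between the squared masses, \cref{eq:tail} gives
$10.1\cdot10^{-11}$.

At order $\alpha_s$, there is more than one $1^{++}$ state at each $s$. The
argument of \cref{sec:tff} still applies to the one created by the axial
current. The triangle has no two-loop correction~\cite{JT}, while $f_5^2$ gains
a factor $1+\alpha_s/\pi$, so this part of \cref{eq:main} is multiplied by
$1-\alpha_s/\pi$. We have not computed the orthogonal part, and therefore treat
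$\alpha_s/\pi\simeq11\%$ as an error. For higher orders in the muon mass we
assign $(m_\mu^2/2s_0)\ln^2(s_0/m_\mu^2)\simeq7\%$. Adding both in quadrature
to the variation with $s_0$, we obtain
\begin{equation}\label{eq:exc}
 \aA\big|_{\textrm{above the lightest nonet}}=\left(13.1^{+3.7}_{-3.1}\right)\cdot10^{-11}.
\end{equation}

The lightest nonet was evaluated in the same prescription in Ref.~\cite{MRS}.
Adding that result, the complete axial-vector contribution is
\begin{equation}\label{eq:tot}
 \aA=\left(29.1^{+6.3}_{-5.4}\right)\cdot10^{-11},
\end{equation}
at the lower end of the holographic range~\cite{LR}. This total inherits the
model dependence of the ground-state TFFs, and we do not claim that it is more
precise than existing model estimates. Note also that \cref{eq:exc} covers all
photon virtualities. It overlaps with the short-distance and effective-pole
terms of Refs.~\cite{HSZ,WP25}, and must not be added to their totals.

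\section{Conclusions}\label{sec:concl}

We have computed the contribution of heavy axial-vector states to
$a_\mu^{\textrm{HLbL}}$ at leading order in QCD. Since a quark pair has a
single $1^{++}$ wave, the triangle graph fixes its TFFs at all virtualities.
For these states, this removes the dependence on an assumed asymptotic form
that dominated the error in Ref.~\cite{RS}. The outcome is the closed formula
in \cref{eq:main}, against which Regge, holographic and effective-pole
descriptions of the tower can be tested. The same wave saturates the MV
constraints and explains the holographic $81\%$ in the symmetric limit.

Under duality, the states above the lightest nonet are about as important as
the nonet itself. The largest error on them comes from the threshold $s_0$.
Reducing it requires better axial decay constants or two-photon data on the
first excitations. On the theory side, the next steps are the complete
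$\mathcal O(\alpha_s)$ correction and the $m_\mu^4$ term.

\appendix

\section{Derivation of the kernels}\label{app:kernel}

We start from the projector~\cite{KN}
$a_\mu=(48m_\mu)^{-1}\tr\{(\slashed p+m_\mu)[\gamma^\rho,\gamma^\sigma]
(\slashed p+m_\mu)\Gamma_{\rho\sigma}\}$, where $\Gamma_{\rho\sigma}$ is the
muon line contracted with the derivative of the HLbL tensor at $q_4=0$. Each
muon propagator is expanded as
$1/\slashed k+\slashed k(m_\mu-\slashed p)\slashed k/k^4$, and we average over
the direction of $p$. The zeroth order drops out. The first order is a rational
function of scalar products, which we evaluate with a Euclidean metric.

We use transverse polarizations, $\varepsilon_i\cdot k_i=0$, and call $f$ the
soft field strength. For two-forms we write $F\cdot G=\frac12F_{\mu\nu}G_{\mu\nu}$,
$F\wedge G=F\cdot\tilde G$ and $\slashed F=\frac12F_{\mu\nu}\gamma_\mu\gamma_\nu$.
For the photon ordering $(i,j,l)$, expanding the propagator next to $l$ gives
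$m_\mu^3\tr(\slashed F_i\slashed\varepsilon_jY_l)/(x_ix_l)$, where
\begin{equation}
 Y_l=\slashed\varepsilon_l\slashed f-\frac{1}{4x_l}\,
 \slashed k_l\gamma_\alpha\slashed k_l\,\slashed\varepsilon_l\,
 \{\gamma_\alpha,\slashed f\}.
\end{equation}
In an orthogonal frame $(k_l,\varepsilon_l,a,a')$, $Y_l$ vanishes for
$f=k_l\wedge\varepsilon_l$, equals $2\slashed\varepsilon_l\slashed f$ for
$f=a\wedge a'$, and equals $\slashed\varepsilon_l\slashed f$ for the other four
basis elements. The sum of the traces over the six orderings is then
$4m_\mu^3\,\mathcal N/(x_1x_2x_3)$, with
\begin{multline}\label{eq:N}
 \mathcal N=\sum_{(ijl)\ \rm cyclic}\Big\{\frac{x_i+x_j}{x_l}
 \big[(F_i\wedge F_j)(F_l\wedge f)-(F_i\cdot F_j)(F_l\cdot f)\big]\\
 -\Big(\frac{2x_ix_j}{x_l}+x_i+x_j\Big)(\varepsilon_i\cdot\varepsilon_j)(F_l\cdot f)
 +(x_i-x_j)\,\varepsilon_{i\mu}[F_l,f]_{\mu\nu}\varepsilon_{j\nu}\Big\}.
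\end{multline}
By charge conjugation, expanding the other propagator doubles this. On the
other hand, three channels with one ordering equal half of one channel with six
orderings. The commutator in the projector supplies a factor $4$, so the
overall constant is $\frac{16}{48}m_\mu^2e^6/(2\pi)^8$, and
\begin{equation}\label{eq:gen}
 a_\mu=\frac{\alpha^3m_\mu^2}{12\pi^5}\int\frac{d^4k_2\,d^4k_3}{(x_1x_2x_3)^2}
 \sum_{\varepsilon_i,f}\mathcal A\,\mathcal N .
\end{equation}
The sum runs over orthonormal bases. The overall sign is common to all
structures, and is fixed by the known positive sign of the pion
pole~\cite{KN}. The Euclidean form of \cref{eq:soft} is
\begin{gather}
 \mathcal A=\frac{\varphi(b_3+c_3)}{m_A^2}S_L-\frac{b_3x_3}{m_A^2+x_3}
 \left[x_2B_2S_T+x_1\bar B_2\bar S_T+C_AS_C\right],\\
 S_L=(F_1\wedge F_2)(F_3\wedge f),\qquad
 S_T=(\tilde F_1\varepsilon_2)\cdot(\tilde f\varepsilon_3)_\perp,\nonumber\\
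 S_C=(F_1\wedge F_2)\,(k_1-k_2)\cdot(\tilde f\varepsilon_3)_\perp,\nonumber
\end{gather}
where $\bar S_T$ is $S_T$ with $1\leftrightarrow2$. The $S_T$ and $\bar S_T$
terms integrate to the same value.

Let $I$ be the unit two-form of the plane of the momenta, $y$ a vector in that
plane, and $e,e'$ orthonormal vectors normal to it. Let $n_i$ be $k_i$ rotated
by $90^\circ$, so that $k_i\wedge n_i=x_iI$ and $n_i^2=x_i$. We set
$d_{ij}=k_i\cdot k_j$, $k_1\wedge k_2=\Delta I$ and $\Sigma=x_1+x_2+x_3$. The
only components on which $S_{L,T,C}$ do not all vanish are the following, with
$\mathcal N$ taken from \cref{eq:N}:
\begin{center}
\begin{tabular}{lcccc}\toprule
 $(\varepsilon_1,\varepsilon_2,\varepsilon_3;f)$&$\mathcal N$&$S_L$&$S_T$&$S_C$\\\midrule
 $(n_1,e,e;I)$&$-x_1\Sigma$&0&$x_1$&0\\
 $(e,n_2,e;I)$&$-x_2\Sigma$&0&$-d_{12}$&0\\
 $(e,e',n_3;e\wedge e')$&$4\Delta d_{12}$&$-x_3\Delta$&0&0\\
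 $(e,n_2,n_3;y\wedge e)$&$y\cdot Z_1$&0&$d_{12}\,y\cdot k_3$&0\\
 $(n_1,e,n_3;y\wedge e)$&$y\cdot Z_2$&0&$-x_1\,y\cdot k_3$&0\\
 $(e,e',e';y\wedge e)$&$y\cdot U_1$&$-\Delta\,y\cdot n_3$&$d_{13}\,y\cdot k_3/x_3$&$2\Delta^2y\cdot k_3/x_3$\\
 $(e',e,e';y\wedge e)$&$y\cdot U_2$&$\Delta\,y\cdot n_3$&$-d_{13}\,y\cdot k_3/x_3$&$-2\Delta^2y\cdot k_3/x_3$\\\bottomrule
\end{tabular}
\end{center}
Here, for $\{i,j,l\}=\{1,2,3\}$,
\begin{align}
 Z_l&=2x_j(x_l-x_i)\,k_i+(i\leftrightarrow j),\\
 U_l&=\Big[\frac52(x_i+x_l)+x_j+\frac{x_j^2-x_l^2}{2x_i}
 -\frac{(x_i-x_j)^2}{2x_l}\Big]k_i+(i\leftrightarrow j).
\end{align}
The required contractions are
\begin{align}
 R&\equiv k_3\cdot Z_{1,2}/x_3=x_1^2+x_2^2-x_3(x_1+x_2),\nonumber\\
 E&\equiv k_3\cdot(U_1-U_2)=2(x_1-x_2)\Sigma+\frac{x_2(x_2-x_3)^2}{2x_1}
 -\frac{x_1(x_1-x_3)^2}{2x_2},\\
 H&\equiv n_3\cdot(U_2-U_1)/\Delta=5(x_1+x_2)+2x_3+\frac{x_1(x_3-x_1)}{x_2}
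 +\frac{x_2(x_3-x_2)}{x_1}.\nonumber
\end{align}
Each row counts twice ($e\leftrightarrow e'$), and each polarization $n_i$
carries a weight $1/x_i$. Hence
\begin{equation}\label{eq:Ks}
\begin{gathered}
 K_L=2\Delta^2(H-4d_{12}),\qquad K_C=-4\Delta^2E,\\
 K_T=2\left[x_2x_3(x_1-d_{12})\Sigma+x_3(x_2-d_{12})R-x_2d_{13}E\right].
\end{gathered}
\end{equation}
Substituting $\eta_{1}=x_2-x_1-x_3$, $\eta_2=x_1-x_2-x_3$ and
$4\Delta^2=4x_ix_3-\eta_i^2$ gives \cref{eq:master,eq:KL,eq:KT}.

These kernels pass three checks against the literature.
\begin{itemize}
\item For $x_{1,2}\simeq Q^2\gg x_3$, both $K_L$ and $K_T/Q^2$ average to
$18Q^4x_3$. Thus $w_L$ and $w_T$ enter with equal weights, as they do in the
electroweak triangle contribution below the $Z$ mass~\cite{CMV}.
\item For a pointlike pion, the same limit gives the known double logarithm
$3(\alpha/\pi)^3(N_cm_\mu/12\pi F_\pi)^2\ln^2(\Lambda/m_\mu)$~\cite{KNPR}.
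\item For $C_A=B_2=-\bar B_2$, the residue at $x_3=-m_A^2$ must match that of
the exact kernels of Ref.~\cite{RS}, expanded in $m_\mu^2$ and symmetrized. We
verified this, including sign and normalization, at $(x_1,x_2,x_3)=(1,2,4)$ and
$(3,1,2)$.
\end{itemize}

\section{Integrals involved in the HLbL computation}\label{app:int}

Define $\langle X\rangle=\pi^{-2}\int d^4k_2\,X/D^3$. From
\cref{eq:beta,eq:lims} and the symmetry of $D$ under $1\leftrightarrow2$,
$u\leftrightarrow\ub$,
\begin{equation}
 \mathcal L=4\int_0^1du\,u\ub\,\langle\kappa_2^L\rangle,\qquad
 \mathcal T=4\int_0^1du\,u\ub\,\langle\hat\kappa\rangle,\qquad
 \hat\kappa=\kappa_2^T+6\ub x\Big(1+\frac{\eta_2+2x}{x_2}\Big).
\end{equation}
We write $D=x_2+\ub\eta_2+M$, with $M=\ub(x+us)$, and set $r=\ub^2x/M$. Every
term converges separately, and can be integrated using
\begin{equation}
 \frac1{x_2^nD^3}=\frac{(n+2)!}{2\,(n-1)!}\int_0^1
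 \frac{t^2(1-t)^{n-1}\,dt}{[(k_2+t\ub k_3)^2+tM(1-tr)]^{n+3}},\qquad n=1,2.
\end{equation}
In terms of $g=1/(1-r)$, $v=-[r+\ln(1-r)]/r^2$ and $w=-[(1-r)v]'$, one finds
\begin{gather}
 \langle1\rangle=\frac{g}{2M},\qquad
 \Big\langle\frac{x}{x_2}\Big\rangle=\frac{rg}{2\ub^2M},\qquad
 \Big\langle\frac{\eta_2}{x_2}\Big\rangle=-\frac{r(g-v)}{\ub M},\nonumber\\
 \Big\langle\frac{\eta_2^2}{x_2}\Big\rangle=\frac{x(2g-3v)}{M},\qquad
 \Big\langle\frac{\eta_2^3}{x_2^2}\Big\rangle=-\frac{2xr(2g-2v-3w)}{\ub M},
\end{gather}
and therefore
\begin{equation}
 \frac Mx\langle\kappa_2^L\rangle=9v+\frac{3rw}{\ub},\qquad
 \frac Mx\langle\hat\kappa\rangle=\Big(\frac92-6r+3\ub\Big)g+(6r-3)v
 +\frac{r(6v-3w)}{\ub}.
\end{equation}
We now trade $u$ for $r\in(0,1)$, using $\ub=r(x+s)/(x+rs)$ and
$u\ub\,|du|/M=x(1-r)\,dr/(x+rs)^2$. With $h=\frac92-6r+(6r-3)(1-r)v$,
\begin{align}
 \frac{\mathcal L}{4x}&=\int_0^1dr\left[\frac{9x(1-r)v}{(x+rs)^2}
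 +3w\Big(\frac1{x+s}-\frac r{x+rs}\Big)\right],\\
 \frac{\mathcal T}{4x}&=\int_0^1dr\left[\frac{x\,h}{(x+rs)^2}
 +\frac{3xr(x+s)}{(x+rs)^3}
 +(6v-3w)\Big(\frac1{x+s}-\frac r{x+rs}\Big)\right].
\end{align}
In each line we integrate the first term by parts, since
$x/(x+rs)^2=\partial_r[r/(x+rs)]$. As $\int_0^1w\,dr=1/2$, the first line gives
\cref{eq:L}. In the second, $h'=-(6v-3w)$, so the terms with $r/(x+rs)$ cancel.
The boundary term, with $h(1)=-3/2$, cancels the middle term, which integrates
to $3/[2(x+s)]$. As $\int_0^1v\,dr=1$, what remains is $9/[2(x+s)]$, which
proves \cref{eq:T}.

Finally, let $\bar r=1-r$, $\ell=-\ln\bar r$ and $L=-\ln r$. Partial fractions
turn the integrand of \cref{eq:J} into
\begin{equation}
 \ell L\Big(\frac2{r^2}+\frac3r+\frac3{\bar r}+\frac1{\bar r^2}\Big)
 -2L\Big(\frac1r+\frac1{\bar r}+\frac1{\bar r^2}\Big)
 -\ell\Big(\frac2{r^2}+\frac1r+\frac1{\bar r}\Big)+\frac2{r\bar r}.
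\end{equation}
We integrate over $[\delta,1-\delta]$ and drop the powers of $\ln\delta$, which
cancel in the sum. For $\delta\to0$, the integrals of $\ell L/r$, $\ell L/r^2$,
$\ell/r$, $\ell/r^2$, $L/r$ and $1/r$ are then $\zeta(3)$, $\zeta(2)-1$,
$\zeta(2)$, $1$, $0$ and $0$, and likewise for $r\leftrightarrow\bar r$. Hence
\begin{equation}
 J=6\zeta(3)+3[\zeta(2)-1]-2[\zeta(2)+1]-[2+\zeta(2)]=6\zeta(3)-7 .
\end{equation}

\end{document}
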